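\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\l{\lambda}
\def\xb{{\bar\xi}}
\def\Ec{{\cal E}}
\def\Lc{{\cal L}}
\def\Vc{{\cal V}}
\def\Gc{{\cal G}}
\def\Fc{{\cal F}}
\def\pb{{\bf p}}
\def\qb{{\bf q}}
\def\B{{\bf B}}
\def\Th{\Theta_{\pb\qb}}
\def\ph{\boldsymbol{\phi}}
\def\Pf{\noindent{\it Proof.} }
\def\End{\hfill$\diamond$\medskip}

\begin{document}

\title{Ernst equations, branched coverings\\ and density of theta-functional solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a single theta-functional formula for solutions of the Ernst system of any rank and signature. The spectral curve is an arbitrary real branched covering with two moving simple branch points. Two sheets give the hyperelliptic vacuum solutions, and three sheets give Einstein-Maxwell fields. We also prove a converse: on a simply connected domain of the Weyl half-plane, every regular solution is a limit of theta-functional ones, with an error exponentially small in the genus. In vacuum the domain may contain ergosurfaces. On every multiply connected domain density fails.
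\end{abstract}

\section{Introduction}

One reason for the importance of finite-gap solutions of the Korteweg-de Vries equation is that there are enough of them: by a theorem of Marchenko and Ostrovskii \cite{MO}, every periodic potential is a limit of finite-gap potentials. Theta-functional solutions entered general relativity with Korotkin's work \cite{K88} on the Ernst equation
\be
(\Ec+\bar\Ec)\,\Delta\Ec=2\,\nabla\Ec\cdot\nabla\Ec,\qquad
\Delta=\partial_\zeta^2+\partial_\rho^2+\rho^{-1}\partial_\rho ,
\label{ernst}
\ee
which governs stationary axisymmetric vacuum fields. These solutions have the form
\be
\Ec={\rm const}\,\frac{\Th(\int_\xi^{\infty^+})}{\Th(\int_\xi^{\infty^-})},
\label{hyp}
\ee
where $\xi=\zeta+i\rho$ and the theta-function belongs to the curve $\mu^2=(\l-\xi)(\l-\xb)\prod_{m=1}^g(\l-E_m)(\l-F_m)$. Klein, Korotkin and Shramchenko \cite[Theorem 1]{KKS} derived (\ref{hyp}) from Fay's identities and Rauch's formulas, for non-singular characteristics and in the region $\Th(0)\neq0$. Later de Leon \cite{dL} corrected the reality conditions and showed that a constant phase factor is needed. The paper \cite{KKS} ends with the problem of extending its direct approach to the Einstein-Maxwell equations.

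The vacuum and electrovacuum equations belong to one family. Let $h$ be a non-degenerate Hermitian $N\times N$ matrix, $N\ge2$. For $u\in\C^N$ put $u^*=u^\dagger h$ and $f=u^*u$. The {\it Ernst system} is
\be
\big(f\,\Delta u-2\,(u^*\nabla u)\cdot\nabla u\big)\wedge u=0 .
\label{sys}
\ee
It is a condition on the point $[u]\in\CP^{N-1}$, and where $f\ne0$ it describes axisymmetric harmonic maps. For $u=(\Ec,1)^T$ and $f=\Ec+\bar\Ec$ it is (\ref{ernst}). For $u=(\Ec,1,\sqrt2\,\Phi)^T$ and $f=\Ec+\bar\Ec+2|\Phi|^2$ it is Ernst's form \cite{E} of the Einstein-Maxwell equations.

This paper strengthens the theorem of \cite{KKS} in two ways. First, we solve (\ref{sys}) on an arbitrary real $N$-sheeted covering with moving simple branch points at $\xi$ and $\xb$, for all characteristics satisfying a reality condition (Theorem \ref{T1}). Second, we determine on which domains of the half-plane $\rho>0$ these solutions are dense among all solutions. They are dense on every simply connected domain, and the error decays exponentially with the genus (Theorem \ref{T2}). They are not dense on any other domain (Theorem \ref{T3}). In particular, on a simply connected domain every real-analytic solution of (\ref{ernst}) with $\Ec+\bar\Ec\not\equiv0$ is a limit of potentials (\ref{hyp}) with constant characteristics.

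Einstein-Maxwell solutions on three-sheeted curves were constructed from the linear system in \cite{K88}, see also \cite{Kl}. For $N=3$ Theorem \ref{T1} overlaps with that work. Riemann-Hilbert problems with monomial monodromy were solved on general coverings in \cite{K04}. Our proof of Theorem \ref{T1} uses the residue theorem and the uniqueness argument for Baker-Akhiezer functions \cite{Kr}.

We know of no earlier density theorem for these solutions. The closest results are the following. Hauser and Ernst \cite{HE} showed that the Geroch group generates all solutions near a regular point of the axis. Alekseev \cite{Al} described local solutions by monodromy data, and Woodhouse and Mason \cite{WM} described solutions by holomorphic vector bundles; section 4.1 is a version of these descriptions. Ansorg \cite{An}, see also \cite{AKMN}, approximated solutions numerically by B\"acklund transforms of static fields, under an unproved continuity assumption. He suggested that a proof might come from a Riemann-Hilbert problem, and our use of ratios of polynomials in section 4.4 resembles his scheme. In section 4.3 we use simple factors in the sense of \cite{U} and an $N$-sheeted form of the solitonic degeneration of \cite{K88}.

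Section 2 introduces the coverings, the reality condition and the linear system. Section 3 proves the theta-functional formula, section 4 the density theorem, and section 5 its failure on multiply connected domains. Section 6 lists what remains open.

\section{Branched coverings and the linear system}

\subsection{Functions with constant multipliers}

Let $\l:\Lc\to\CP^1$ be a connected covering of degree $N$ and genus $g$, with $N$ distinct points $\infty_1,\dots,\infty_N$ over infinity. We assume that there is exactly one ramification point $P$ over $\xi$ and exactly one, $Q$, over $\xb$, and that both are simple. The other branch points form a finite set $\Sigma=\bar\Sigma$ not containing $\xi$, over which the ramification is arbitrary.

When $\xi$ moves, $\Sigma$ stays fixed, and all cycles and paths are deformed continuously. Periods, abelian integrals and prime forms are then holomorphic in $\xi$ and $\xb$, regarded as independent variables. Derivatives in $\xi$ and $\xb$ are taken at fixed $\l$. The local parameters are $x=\sqrt{\l-\xi}$ at $P$, $y=\sqrt{\l-\xb}$ at $Q$, $1/\l$ at $\infty_j$, and $t=(\l-\sigma)^{1/(r+1)}$ at a ramification point of order $r$ over $\sigma\in\Sigma$.

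Fix canonical cycles $a_k,b_k$, with normalized differentials $\omega_k$ and period matrix $\B$, and write $\int_b^a$ for the integral of $(\omega_1,\dots,\omega_g)$. For constant $\pb,\qb\in\C^g$ let
\[
\Th({\bf z})=\sum_{{\bf n}\in\Z^g}\exp\{\pi i\langle\B({\bf n}+\pb),{\bf n}+\pb\rangle+2\pi i\langle{\bf n}+\pb,{\bf z}+\qb\rangle\}.
\]
The prime form $E(a,b)$ \cite{Fay} vanishes only at $a=b$, to first order. Up to sign, it is unchanged when $a$ runs along $a_k$, and is multiplied by $\exp(-\pi i\B_{kk}-2\pi i\int_b^a\omega_k)$ when $a$ runs along $b_k$. Our basic object is the multivalued function
\be
\phi(a)=\frac{\Th\big(\frac12\int_P^a+\frac12\int_Q^a\big)}{\sqrt{E(a,P)\,E(a,Q)\,d\l(a)}} .
\label{phi}
\ee
It has the multipliers $\pm e^{2\pi ip_k}$ along $a_k$, $\pm e^{-2\pi iq_k}$ along $b_k$, and $(-1)^r$ around a ramification point of order $r$ over $\Sigma$. It has no other branching. The signs depend neither on $\xi$ nor on $\pb,\qb$. We denote this system of multipliers by $\chi$.

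Let $V$ be the space of functions with multipliers $\chi$ which vanish at all $\infty_j$ and are holomorphic, except for at most simple poles at $P,Q$ and growth $O(|t|^{-r/2})$ over $\Sigma$. Replacing $[\pb,\qb]$ by $[-\pb,-\qb]$, we get a function $\tilde\phi$ and a space $\tilde V$ with multipliers $\chi^{-1}$.

Near each $\infty_j$ choose a branch of $\phi$ and multiply it by a non-zero constant. These $N$ functions of $\l$ form a column $\ph=u/\l+O(\l^{-2})$, where
\be
u_j=c_j\,\frac{\Th\big(\frac12\int_P^{\infty_j}+\frac12\int_Q^{\infty_j}\big)}{\sqrt{E(\infty_j,P)\,E(\infty_j,Q)}}
\label{u}
\ee
with arbitrary constants $c_j\ne0$. We identify any function with multipliers $\chi$ with a column in the same way. The same paths and the inverse constants turn $\tilde\phi$ into a row $\tilde\ph=\tilde u/\l+O(\l^{-2})$.

Continuation along a loop $\ell$ in the $\l$-sphere, based at infinity, sends $\ph$ to $m(\ell)\ph$ and $\tilde\ph$ to $\tilde\ph\,m(\ell)^{-1}$. The matrix $m(\ell)$ does not depend on $\xi$. It is {\it monomial}: each row and each column has exactly one non-zero entry.

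\begin{lemma}\label{L1}
The function $\phi$ lies in $V$. It is not identically zero if and only if $\dim V=1$, and in that case $u\neq0$.
\end{lemma}
\Pf The denominator of (\ref{phi}) has order $1$ at $P$ and $Q$, order $r/2$ over $\Sigma$, and order $-1$ at $\infty_j$. Multiplication by it identifies $V$ with the holomorphic sections of the line bundle of degree $g$ to which the numerator belongs. By Riemann's vanishing theorem \cite[Ch.~1]{Fay}, the numerator vanishes identically exactly when this bundle has more than one independent section. If $\phi\not\equiv0$ and $u=0$, then $\l\phi$ is a second independent element of $V$, a contradiction.
\End

\subsection{Reality condition}

We call the covering and the characteristics {\it real} if there is a monomial Hermitian matrix $h$ such that
\be
m(\bar\ell)^\dagger\,h\,m(\ell)=h\qquad\mbox{for all loops }\ell .
\label{real}
\ee
This property is preserved when $\xi$ moves. It says that $\Lc$ has an antiholomorphic involution $\tau$ over $\l\mapsto\bar\l$ such that
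\be
\chi(\tau c)\,\overline{\chi(c)}=1\qquad\mbox{for every cycle }c .
\label{real2}
\ee
Indeed, (\ref{real}) is a monomial equivalence between the representations $m(\ell)$ and $(m(\bar\ell)^\dagger)^{-1}$. Its permutation part is $\tau$, and it matches the multipliers, which gives (\ref{real2}). Conversely, $\tau$ and (\ref{real2}) give such an equivalence $h$, unique up to a scalar because $\Lc$ is connected. Since $h^\dagger$ is another one, $h$ can be made Hermitian. Its non-zero entries are the $h_{jk}$ with $\tau\infty_j=\infty_k$.

\subsection{The linear system}

Fix $h$. For a matrix $G$ put $G^*=h^{-1}G^\dagger h$, and for a matrix function of $\l$ put
\[
G^\sharp(\l)=G(\bar\l)^*,\qquad \check G=(G^\sharp)^{-1}.
\]
The map $G\mapsto\check G$ preserves products. For $v^*v\neq0$ let $\Pi_v=vv^*/(v^*v)$.

Where $f\ne0$, put $\Pi=\Pi_u$ and $J=2\Pi-1$. Applying $\Delta$ to $\Pi u=u$ gives
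\[
(1-\Pi)(\Delta\Pi)u=(1-\Pi)\big(\Delta u-2f^{-1}(u^*\nabla u)\cdot\nabla u\big).
\]
So (\ref{sys}) is equivalent to $[\Pi,\Delta\Pi]=0$, that is, to $(\rho J^{-1}J_\xi)_\xb+(\rho J^{-1}J_\xb)_\xi=0$. This is the compatibility condition of the standard linear system \cite{BZ,M}
\be
\hat X_\xi=\frac{1-\gamma}2\,\hat XJ^{-1}J_\xi,\qquad
\hat X_\xb=\frac{1-\gamma^{-1}}2\,\hat XJ^{-1}J_\xb,\qquad
\gamma=\sqrt{\frac{\l-\xb}{\l-\xi}} .
\label{lin0}
\ee
We remove the square root by setting $X^\pm=\hat X(\gamma^{\mp1}\Pi+1-\Pi)$. Then
\be
X^-=X^+(\gamma^2\Pi+1-\Pi),
\label{trans}
\ee
and (\ref{lin0}) becomes either of the systems
\be
\begin{aligned}
X^+_\xi&=-\frac{X^+U^+}{2(\l-\xi)},& X^+_\xb&=\frac{X^+(U^+)^*}{2(\l-\xb)},& U^+&=\Pi+2(\xi-\xb)\Pi\Pi_\xi,\\
X^-_\xb&=-\frac{X^-U^-}{2(\l-\xb)},& X^-_\xi&=\frac{X^-(U^-)^*}{2(\l-\xi)},& U^-&=\Pi-2(\xi-\xb)\Pi\Pi_\xb .
\end{aligned}
\label{lin}
\ee
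To check this, use blocks relative to $\C u\oplus u^\perp$, in which $\Pi_\xi$ is off-diagonal, with upper block $b$. Then $(X^+)^{-1}X^+_\xi$ has first row $\big(-\frac1{2(\l-\xi)},(1-\gamma^2)b\big)$ and second row zero. The other three equations are obtained in the same way.

The matrices $U^\pm$ are projectors onto $\C u$. If $X^\pm$ solves (\ref{lin}), so does $\check X^\pm$, and (\ref{trans}) is preserved.

\section{Ernst system and residue identities}

\begin{theorem}\label{T1}
Let the covering $\Lc$ and the constant characteristics $[\pb,\qb]$ be real, with Hermitian matrix $h$. Then the vector (\ref{u}) satisfies the Ernst system (\ref{sys}) for all $\xi\notin\Sigma$ with $\rho>0$. The function $f$ vanishes exactly at the zeros of
\[
\textstyle\Th\big(\frac12\int_Q^P\big)\,\Th\big(\frac12\int_P^Q\big),
\]
and $u$ can vanish only where both factors do.
\end{theorem}

We call these solutions {\it theta-functional}. The proof has three steps: a linear equation for $\phi$, a computation of its coefficients, and the use of reality. In the first two steps $\pb,\qb$ are arbitrary.

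\subsection{A linear equation for $\phi$}

Write $\phi=\alpha/x+O(1)$ at $P$ and $\phi=\beta/y+O(1)$ at $Q$, and define $\tilde\alpha,\tilde\beta$ likewise. Up to non-zero factors, $\alpha$ and $\tilde\beta$ equal $\Th(\frac12\int_Q^P)$, while $\beta$ and $\tilde\alpha$ equal $\Th(\frac12\int_P^Q)$.

\begin{proposition}\label{P1}
If $\alpha\beta\ne0$, then
\be
u_{\xi\xb}-\frac{\alpha_\xb}{\alpha}\,u_\xi-\frac{\beta_\xi}{\beta}\,u_\xb\in\C u .
\label{lap}
\ee
\end{proposition}
\Pf Derivatives of $\phi$ have the multipliers $\chi$ and satisfy the conditions defining $V$ away from $P$ and $Q$. Since $\partial_\xi x^k=-\frac k2x^{k-2}$, no term $x^{-2}$ arises at $P$, and there
\[
\phi_\xi=\frac{\alpha}{2x^3}+O(x^{-1}),\qquad \phi_\xb=O(x^{-1}),\qquad \phi_{\xi\xb}=\frac{\alpha_\xb}{2x^3}+O(x^{-1}).
\]
The symmetric formulas hold at $Q$. Hence $\phi_{\xi\xb}-(\alpha_\xb/\alpha)\phi_\xi-(\beta_\xi/\beta)\phi_\xb$ lies in $V$, which is $\C\phi$ by Lemma \ref{L1}. The coefficient of $1/\l$ at infinity gives (\ref{lap}).
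\End

\subsection{Residue identities}

\begin{proposition}\label{P2}
We have
\be
\tilde uu=2(\xi-\xb)\,\alpha\tilde\alpha=-2(\xi-\xb)\,\beta\tilde\beta,
\label{res1}
\ee
and, if $\alpha\beta\neq0$,
\be
\frac{\beta_\xi}\beta=\frac{\tilde uu_\xi}{\tilde uu}-\frac1{2(\xi-\xb)},\qquad
\frac{\alpha_\xb}\alpha=\frac{\tilde uu_\xb}{\tilde uu}+\frac1{2(\xi-\xb)} .
\label{res2}
\ee
\end{proposition}
\Pf The differentials $(\l-\xb)\phi\tilde\phi\,d\l$, $(\l-\xi)\phi\tilde\phi\,d\l$ and $(\l-\xi)\phi_\xi\tilde\phi\,d\l$ are single-valued. They are holomorphic over $\Sigma$, where $d\l$ vanishes to order $r$. The residue theorem for the first two gives (\ref{res1}).

The third has residue $\alpha\tilde\alpha$ at $P$, residue $2(\xb-\xi)\beta_\xi\tilde\beta$ at $Q$, and total residue $-\tilde uu_\xi$ over infinity. So
\[
\tilde uu_\xi=\alpha\tilde\alpha-2(\xi-\xb)\beta_\xi\tilde\beta .
\]
Division by (\ref{res1}) gives the first formula in (\ref{res2}). The second follows by exchanging $\xi$ and $\xb$.
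\End

\subsection{The Ernst system}

\noindent{\it Proof of Theorem \ref{T1}.} We have
\[
\tfrac14\Delta u=u_{\xi\xb}+\frac{u_\xb-u_\xi}{2(\xi-\xb)},\qquad \nabla a\cdot\nabla b=2(a_\xi b_\xb+a_\xb b_\xi).
\]
Substituting (\ref{res2}) into (\ref{lap}) therefore gives
\be
\big((\tilde uu)\,\Delta u-2\,(\tilde u\nabla u)\cdot\nabla u\big)\wedge u=0
\label{cplx}
\ee
when $\alpha\beta\ne0$. For fixed $\xi$ this inequality holds on a dense set of characteristics. By continuity, (\ref{cplx}) holds for all of them.

Now assume (\ref{real}). If $\phi\equiv0$ at the point $\xi$, then $u=0$, both theta-constants vanish, and there is nothing to prove. Otherwise $\dim V=1$. By (\ref{real}), the map $\ph(\l)\mapsto\ph(\bar\l)^\dagger h$ is an antilinear bijection from $V$ to $\tilde V$. By Lemma \ref{L1}, $\tilde\phi$ spans $\tilde V$, so $u^*=c\,\tilde u$ with $c\ne0$. Equation (\ref{cplx}) is homogeneous in $\tilde u$ and contains no derivatives of $\tilde u$, so it gives (\ref{sys}). The remaining assertions follow from (\ref{res1}) and Lemma \ref{L1}.
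\End

\subsection{Two and three sheets}

Let $N=2$ and let $\tau$ exchange $\infty^+$ and $\infty^-$. With the cycles of \cite{KKS}, $\int_P^Q=-\frac12(1,\dots,1)$. So the numerators in (\ref{u}) are $\Theta_{\pb\qb'}(\int_P^{\infty^\pm})$ with $\qb'=\qb+\frac14(1,\dots,1)$. The ratio of the denominators is constant, by the hyperelliptic symmetry and \cite[Lemma 2]{KKS}. Thus $\Ec=u_1/u_2$ is the potential (\ref{hyp}).

The reality conditions of \cite{dL} give $\overline{\Theta_{\pb\qb'}({\bf z})}={\rm const}\,\Theta_{\pb\qb'}(-\bar{\bf z})$. Hence $\overline{\phi(\tau a)}$ is proportional to $\tilde\phi(a)$, and (\ref{real2}) holds. So Theorem \ref{T1} contains the theorem of \cite{KKS} in its corrected form, without the assumptions that the characteristic is non-singular and that $\Theta_{\pb\qb'}(0)\neq0$.

For $N=3$, rescaling the $c_j$ and $h$ brings $f$ to the electrovacuum form.

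\begin{corollary}
Let $N=3$, let (\ref{real2}) hold, and let $\tau$ exchange $\infty_1$ and $\infty_2$. For suitable constants $c_j$, the functions $\Ec=u_1/u_2$ and $\Phi=u_3/(\sqrt2\,u_2)$ solve the Ernst equations of Einstein-Maxwell theory wherever $u_2\neq0$.
\end{corollary}

\section{Density on simply connected domains}

After a linear change of coordinates we may assume that $h$ is $\pm I$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus{\rm diag}(\pm1,\dots,\pm1)$. Let $\Pi_0=\Pi_v$ for $v=(1,-1,0,\dots,0)^T$. Then $1-2\Pi_0$ is the transposition of the first two coordinates.

A {\it regular solution} on a domain $D\subset\{\rho>0\}$ is either
\begin{itemize}
\item[(a)] a real-analytic solution $[u]:D\to\CP^{N-1}$ of (\ref{sys}) with $f\ne0$ everywhere, or
\item[(b)] a real-analytic solution $\Ec$ of (\ref{ernst}) with $f=\Ec+\bar\Ec\not\equiv0$, in which case $u=(\Ec,1)^T$.
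\end{itemize}
In case (a), real-analyticity of a $C^2$ solution follows from elliptic regularity. Case (b) allows ergosurfaces.

\begin{theorem}\label{T2}
Let $[u]$ be a regular solution on a simply connected domain $D$, and let $K_0\subset D$ be compact. There are constants $c>0$ and $C_k$ and, for all large $n$, theta-functional solutions $[u^{(n)}]$ of genus at most $n$, with the same $h$ and real-analytic near $K_0$, such that
\[
{\rm dist}_{C^k(K_0)}\big([u^{(n)}],[u]\big)\le C_k\,e^{-cn},\qquad k=0,1,2,\dots
\]
In the vacuum case they are potentials (\ref{hyp}) on smooth curves with $E_m=\bar F_m$.
\end{theorem}

We encode $[u]$ by one holomorphic matrix function $F$ on $D$ and show that $[u]$ depends continuously on $F$. We then construct coverings whose matrix functions approximate $F$.

\subsection{Riemann-Hilbert data of a solution}

Let $D^\pm$ be the set of points of $D$ near which $U^\pm$ is real-analytic.

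\begin{lemma}\label{L2}
We have $D^+\cup D^-=D$ and $D^+\cap D^-=\{f\ne0\}$.
\end{lemma}
\Pf Only case (b) needs proof. Let $A$ be the real metric function defined locally by $A_\xi=2\rho(\Ec-\bar\Ec)_\xi/f^2$. A direct computation gives $U^\pm=u\,(w^\pm,\,1-\Ec w^\pm)$, where
\[
w^+=\frac1f-\frac{4i\rho\,\bar\Ec_\xi}{f^2}=i\Big(A+\frac{2\rho}f\Big)_\xi,\qquad
w^-=\frac1f+\frac{4i\rho\,\bar\Ec_\xb}{f^2}=i\Big(A-\frac{2\rho}f\Big)_\xb .
\]
By \cite[Theorem 1.1]{CGMS}, if $\Ec$ is smooth and $f$ has no zeros of infinite order, the space-time metric is smooth across $\{f=0,\ \rho>0\}$. So $Af$ and
\[
g_{\varphi\varphi}=\frac{(2\rho-Af)(2\rho+Af)}{2f}
\]
are smooth near a zero of $f$. One of the two factors in the numerator is non-zero there. Hence one of the functions $A\pm2\rho/f$ is smooth, and so is the corresponding $w^\pm$. A smooth quotient of real-analytic functions is real-analytic, because divisibility of convergent power series can be tested in the ring of formal series.

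If both $w^+$ and $w^-$ were real-analytic near a zero of $f$, then $\rho/f$ would have bounded gradient there, which is impossible.
\End

Let $K\subset D$ be the image of a closed concentric disc under a Riemann map of the unit disc onto $D$. Choose it so that its interior contains $K_0$ and a point $\xi_0$ with $f(\xi_0)\ne0$. Let $\bar K$ be its mirror image in the real axis. Denote by $\Gc$ the group of invertible matrix functions holomorphic near $K$, with the supremum norm on $K$. Put
\[
\delta_\xi(\l)=(\l-\xi)^{-1/2}\,\Pi_0+1-\Pi_0,\qquad\mbox{so that}\quad\check\delta_\xi=\delta_\xb^{-1}.
\]
For $F\in\Gc$ and $\xi$ in the interior of $K$, let $\Vc(\xi,F)$ be the space of vector functions $\psi$ which are holomorphic outside $K\cup\bar K$ up to the boundary, vanish at infinity, and satisfy
\be
F\psi=\delta_{\xi_0}\delta_\xi\,\psi_+\ \mbox{ on }\partial K,\qquad
\check F\psi=\delta_{\xb_0}^{-1}\delta_\xb\,\psi_-\ \mbox{ on }\partial\bar K,
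\label{RH}
\ee
with $\psi_+$ holomorphic on $K$ and $\psi_-$ on $\bar K$. The products of $\delta$'s are single-valued on the contours, and the choice of their branches does not affect the space. Neither does multiplication of $F$ by a non-vanishing holomorphic scalar.

\begin{proposition}\label{P3}
There is an invertible holomorphic matrix function $F$ on $D$ such that, for every interior point $\xi$ of $K$, the space $\Vc(\xi,F)$ is spanned by one function $\psi=u(\xi)/\l+O(\l^{-2})$.
\end{proposition}
\Pf By a solution of the linear system we mean a pair $(X^+,X^-)$ of invertible solutions of (\ref{lin}), on $D^+$ and $D^-$ respectively, related by (\ref{trans}) where $f\ne0$. By Lemma \ref{L2}, for fixed $\l$ a local solution can be continued along every path in $D\setminus\{\l,\bar\l\}$. Two solutions differ by a left factor independent of $\xi$.

Let $\xi_1\in D^\pm$, and treat $(\xi,\xb,\l)$ as independent variables near $(\xi_1,\xb_1,\xi_1)$. For $\xb=\xb_1$, the $\xi$-equation for $X^\pm$ is Fuchsian at $\xi=\l$. Its residue is $\pm\frac12$ times a projector of rank one, so no two exponents differ by a non-zero integer. The Frobenius method gives a solution
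\be
X^\pm=\delta_\xi^{\mp1}H^\pm
\label{loc}
\ee
with $H^\pm$ invertible and holomorphic in $(\xi,\l)$. The $\xb$-equation has holomorphic coefficients near this point. So the solution extends in $\xb$ to a solution of both equations, still of the form (\ref{loc}).

Its monodromy around $\xi=\l$ is $1-2\Pi_0$. Any other solution with this monodromy differs from it by a left factor $C(\l)$ commuting with $\Pi_0$, and so also has the form (\ref{loc}).

Since $D$ is simply connected, the small loop around $\l$ generates $\pi_1(D\setminus\{\l\})$. Hence, for $\l$ near $\xi_1$, both $H^+$ and $H^-$ extend as single-valued invertible functions of $\xi$ to all of $D^+$ and $D^-$. The factors $C(\l)$ that compare the solutions belonging to different points $\xi_1$ form a holomorphic cocycle on $D$ with values in $GL_1\times GL_{N-1}$. Holomorphic vector bundles on $D$ are trivial \cite[\S30]{Fo}. So we can choose $H^\pm(\xi,\l)$ holomorphic for all $\l\in D$ at once. Put
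\[
F(\l)=H^+(\xi_0,\l).
\]

Now let $(X^+,X^-)$ be the solution with $X^+=I$ at $\xi=\xi_0$. For $\xi$ in the interior of $K$ it is holomorphic in $\l$ outside $K\cup\bar K$, up to the boundary, and equals $I$ at $\l=\infty$. By uniqueness, $\check X^\pm=X^\pm$. Therefore
\[
X^\pm=F^{-1}\delta_{\xi_0}\delta_\xi^{\mp1}H^\pm\ \mbox{ on }\partial K,\qquad
X^\pm=\check F^{-1}\delta_{\xb_0}^{-1}\delta_\xb^{\pm1}\check H^\pm\ \mbox{ on }\partial\bar K .
\]

Let $\xi\in D^+$. Conditions (\ref{RH}) say that $(X^+)^{-1}\psi$ extends to $\bar K$ as $(\check H^+)^{-1}\psi_-$ and to $K$ as $(H^+)^{-1}\delta_\xi^2\psi_+$. Inserting (\ref{loc}) in (\ref{lin}) gives $\Pi_0H^+=H^+U^+$ at $\l=\xi$. So the only singularity allowed is a simple pole at $\xi$ with residue in $\C u$. By Liouville's theorem, $\Vc(\xi,F)$ is spanned by $X^+u/(\l-\xi)$.

For $\xi\in D^-$ the same argument, with $K$ and $\bar K$ exchanged, shows that it is spanned by $X^-u/(\l-\xb)$.
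\End

\begin{proposition}\label{P4}
Let $F'\in\Gc$ be sufficiently close to $F$. Then $\dim\Vc(\xi,F')=1$ for $\xi$ near $K_0$. The coefficient of $1/\l$ in a generator defines a real-analytic map $[u']$, and
\[
{\rm dist}_{C^k(K_0)}([u'],[u])\le C_k\|F'-F\|.
\]
\end{proposition}
\Pf A Riemann-Hilbert problem with continuous invertible jump is given by a Fredholm singular integral operator on $L^2$ of the contour. The operator depends boundedly and affinely on the jump, and its index is determined by the winding number of the determinant \cite{CG}. For (\ref{RH}) the winding numbers are $-1$ on $\partial K$ and $0$ on $\partial\bar K$, so the index is $1$. The jumps are analytic, so $L^2$ solutions are holomorphic up to the boundary.

By Proposition \ref{P3} the kernel for $F$ is one-dimensional, so the operator is surjective. Both properties persist under small perturbations, and a suitably normalized kernel vector is a holomorphic function of the operator. The jumps are holomorphic in the independent variables $\xi,\xb$ and locally Lipschitz in $F'$.

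The coefficient of $1/\l$ is a bounded linear function of the kernel vector, and it is non-zero for $F'=F$. Hence, in suitable normalizations, $u'-u=O(\|F'-F\|)$ on a fixed complex neighbourhood of each point of $K_0$. Compactness and Cauchy's estimates finish the proof.
\End

\subsection{Data of theta-functional solutions}

A {\it seed} is a germ of a holomorphic matrix function $Y$ at $\l=\infty$ with the following properties.
\begin{itemize}
\item[(i)] $Y(\infty)=I$ and $\check Y=Y$.
\item[(ii)] There is a finite set $\Sigma=\bar\Sigma$, disjoint from $\R\cup K\cup\bar K$, such that $Y$ continues as an invertible function along all paths avoiding $\Sigma$, $\xi_0$ and $\xb_0$. Along loops it is multiplied on the left by constant monomial matrices.
\item[(iii)] Some branch of $Y$ on $K$ equals $\delta_{\xi_0}^{-1}F_Y$ with $F_Y\in\Gc$.
\item[(iv)] At each $\sigma\in\Sigma$ the local monodromy has determinant $1$ and permutes the rows in an $N$-cycle, and $Y^{\pm1}=O(|\l-\sigma|^{-(N-1)/(2N)})$.
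\end{itemize}
By (i), condition (iv) at $\sigma$ implies the same condition at $\bar\sigma$. The simplest seed is $Y_0=\delta_{\xi_0}^{-1}\delta_{\xb_0}$, with $\Sigma=\emptyset$ and $F_{Y_0}=\delta_{\xb_0}$.

\begin{proposition}\label{P5}
Let $Y$ be a seed with $\Sigma\ne\emptyset$. There is a theta-functional solution on the interior of $K$, with the given $h$ and of genus $2-N+\frac12(N-1)|\Sigma|$, which has the following property. Wherever $\dim\Vc(\xi,F_Y)=1$, the vector (\ref{u}) is non-zero and is the coefficient of $1/\l$ in a generator of this space.
\end{proposition}
\Pf For $\xi$ in the interior of $K$, the complement of $\Sigma\cup\{\xi,\xb\}$ has the same fundamental group as the complement of $\Sigma\cup K\cup\bar K$. The permutations underlying the monodromy of $Y$ thus define a covering $\Lc$ as in section 2.1. It is connected by (iv), and the Riemann-Hurwitz formula gives its genus.

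The non-zero entries of the monodromy matrices define multipliers on $\Lc$. By (iii) they are trivial around the points over $\xi$ and $\xb$. By (iv) they equal $(-1)^{N-1}$ around the points over $\Sigma$. So they differ from the multipliers of (\ref{phi}) with $\pb=\qb=0$ by a character of $H_1(\Lc,\Z)$. Hence they equal $\chi$ for suitable $\pb,\qb$.

For suitable $c_j$, the matrices $m(\ell)$ are then the monodromy matrices of $Y$. Continuing the identity $Y^\sharp Y=I$ along $\ell$ gives (\ref{real}).

We claim that $\psi\mapsto Y\psi$ maps $\Vc(\xi,F_Y)$ onto $V$. By (iii), conditions (\ref{RH}) say that a branch of $Y\psi$ extends to $K$ as $\delta_\xi\psi_+$, and a branch extends to $\bar K$ as $\delta_\xb\psi_-$. These are exactly the columns of functions on $\Lc$ with at most simple poles at $P$ and $Q$. The growth over $\Sigma$ is the one required in $V$.

Conversely, for a column in $V$, its product with $Y^{-1}$ is single-valued and is $O(|\l-\sigma|^{-(N-1)/N})$ at $\sigma\in\Sigma$. So it is holomorphic there, and the claim follows. Lemma \ref{L1} and $Y(\infty)=I$ finish the proof.
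\End

\subsection{Adding branch points}

A {\it simple factor} is a matrix function
\[
R=\frac{\l-\bar\mu}{\l-\mu}\,\Pi_v+1-\Pi_v,\qquad \mu\notin\R\cup K\cup\bar K,\quad v^*v\ne0 .
\]
It satisfies $\check R=R$ and $R(\infty)=I$. Let $\Fc_k$ be the closure in $\Gc$ of the set of functions $\kappa F_Y$, where $Y$ is a seed with $|\Sigma|=4k$ and $\kappa$ is a non-vanishing scalar function holomorphic near $K$.

\begin{proposition}\label{P6}
If $G\in\Fc_k$ and $R$ is a simple factor, then $GR\in\Fc_{k+1}$.
\end{proposition}
\Pf Since $\Fc_{k+1}$ is closed, we may take $G=F_Y$. We may also perturb $\mu$ and $v$ so that $\mu\notin\Sigma$ and no component of $Y(\mu)v$ vanishes. Put
\[
\kappa=\Big(\frac{\l-\mu}{\l-\bar\mu}\Big)^{1/N},\qquad C={\rm diag}\big(Y(\mu)v\big),\qquad \Omega=\big(e^{2\pi ijl/N}\big)_{j,l=0}^{N-1},
\]
with $\kappa(\infty)=1$. With $a_l=(2l+1-N)/(2N)$, let
\[
\Lambda_1={\rm diag}(a_0,a_1,\dots,a_{N-1}),\qquad \Lambda_2={\rm diag}(a_0,a_{N-1},\dots,a_1).
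\]
Both matrices are traceless, with entries of modulus at most $(N-1)/(2N)$, and
\[
\Lambda_1+\Lambda_2=\tfrac1N I-{\rm diag}(1,0,\dots,0).
\]
For small $\varepsilon\ge0$ define the local model
\[
Z_\varepsilon=C\,\Omega\,(\l-\mu-\varepsilon)^{\Lambda_1}(\l-\mu)^{\Lambda_2}.
\]
The matrices $\Omega e^{2\pi i\Lambda_1}\Omega^{-1}$ and $\Omega e^{2\pi i\Lambda_2}\Omega^{-1}$ are scalar multiples of cyclic permutation matrices, and they have determinant $1$. So for $\varepsilon>0$ the model has monomial monodromy and satisfies (iv) at $\mu$ and $\mu+\varepsilon$.

Let ${\cal O}$ be the ring of holomorphic germs at $\mu$. The first column of $\Omega$ is $(1,\dots,1)^T$. Hence the columns of $Z_0$ and the columns of $\kappa YR$ generate the same module,
\[
(\l-\mu)^{1/N}\Big({\cal O}^N+\C\,\frac{Y(\mu)v}{\l-\mu}\Big).
\]
Therefore $\kappa YR=Z_0H$, with $H$ holomorphic and invertible on a small closed disc $B$ around $\mu$. We take $B$ disjoint from $\R\cup K\cup\bar K\cup\Sigma$.

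On $\partial B$ the matrix
\[
j_\varepsilon=H^{-1}Z_0^{-1}Z_\varepsilon H=H^{-1}\Big(1-\frac\varepsilon{\l-\mu}\Big)^{\Lambda_1}H
\]
is analytic and equals $I+O(\varepsilon)$. For small $\varepsilon$, the Riemann-Hilbert problem
\[
S_{\rm out}=j_\varepsilon S_{\rm in}\ \mbox{ on }\partial B,\qquad S_{\rm out}=\check j_\varepsilon S_{\rm in}\ \mbox{ on }\partial\bar B,\qquad S(\infty)=I
\]
has a unique solution, given by a Neumann series. It satisfies $S=I+O(\varepsilon)$, and uniqueness gives $\check S=S$.

Define $Y_\varepsilon=\kappa YRS$ outside $B\cup\bar B$. By the jump relation it continues into $B$ as $Z_\varepsilon HS$, and by symmetry into $\bar B$. So $Y_\varepsilon$ is a seed, with the four new branch points $\mu$, $\mu+\varepsilon$, $\bar\mu$, $\bar\mu+\varepsilon$. Finally, $\kappa^{-1}F_{Y_\varepsilon}=F_YRS$ tends to $F_YR$ on $K$ as $\varepsilon\to0$.
\End

\subsection{Approximation of the data}

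\begin{proposition}\label{P7}
Let $G$ be invertible and holomorphic on $D$. There are $L$, $C$ and $c>0$ such that, for every large $n$, some product of $Ln$ simple factors differs from $G$ on $K$ by at most $Ce^{-cn}$.
\end{proposition}
\Pf The projectors $\Pi_v$ span all $N\times N$ matrices. Choose a basis $\Pi_{v_1},\dots,\Pi_{v_{N^2}}$ among them. The map $(z_i)\mapsto\prod_i\exp(z_i\Pi_{v_i})$ is biholomorphic near $0$. So a holomorphic matrix function that is uniformly close to $I$ is a product of functions $\exp(\varphi\Pi_v)$ with holomorphic scalars $\varphi$.

In the coordinate $z$ of the Riemann map, join $G(z)$ to $G(0)$ through the functions $G(\theta z)$, $0\le\theta\le1$. Then join $G(0)$ to $I$ in $GL_N(\C)$. Subdividing this path writes $G$, on a neighbourhood of $K$, as a finite product of functions close to $I$. So $G$ is a product of a finite number $L$ of functions
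\[
\exp(\varphi\Pi_v)=e^\varphi\,\Pi_v+1-\Pi_v ,
\]
and it suffices to approximate each of them.

The set $K\cup\bar K$ has connected complement. By the Bernstein-Walsh theorem \cite{W}, any function holomorphic near it is approximated by polynomials at a geometric rate in the degree. So there is a polynomial $s$ of degree less than $n$ with
\[
s=1+O(e^{-cn})\ \mbox{ on }K,\qquad s=e^{\varphi^\sharp}+O(e^{-cn})\ \mbox{ on }\bar K .
\]
Add to $s$ a very small positive multiple of $\l^n$, and perturb the lower coefficients so that no zero is real. For large $n$ the zeros $\mu_1,\dots,\mu_n$ lie outside $K\cup\bar K$, and
\[
\prod_{i=1}^n\frac{\l-\bar\mu_i}{\l-\mu_i}=\frac{s^\sharp}{s}=e^\varphi+O(e^{-cn})\quad\mbox{on }K .
\]
The simple factors with poles $\mu_i$ and the common vector $v$ give the required product.
\End

\noindent{\it Proof of Theorem \ref{T2}.} Take $F$ from Proposition \ref{P3}, and apply Proposition \ref{P7} to $G=\delta_{\xb_0}^{-1}F$. Since $\delta_{\xb_0}\in\Fc_0$, repeated use of Proposition \ref{P6} gives a seed $Y$ with $|\Sigma|=4Ln$ and a scalar function $\kappa$ such that
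\[
\|\kappa F_Y-F\|=O(e^{-cn}).
\]
By Proposition \ref{P4}, the space $\Vc(\xi,F_Y)=\Vc(\xi,\kappa F_Y)$ is one-dimensional near $K_0$. It defines a map whose distance from $[u]$ is $O(e^{-cn})$ in every $C^k(K_0)$. By Proposition \ref{P5} this map is a theta-functional solution of genus $2Ln(N-1)-N+2$. The genus is linear in $n$, so renumbering gives the stated bound with a smaller $c$. The last assertion follows from section 3.4, because $\Sigma$ has no real points.
\End

\section{Multiply connected domains}

In this section we use the widest definition. A real-analytic solution on a connected open set is called theta-functional if it agrees with a solution from Theorem \ref{T1} on some non-empty open subset.

\begin{theorem}\label{T3}
Let $D\subset\{\rho>0\}$ be a domain which is not simply connected. For every $N\ge2$ and every $h$, there are a regular solution on $D$ with $f\ne0$ and an annulus $O\Subset D$ such that this solution is not a $C^1$-limit on $O$ of theta-functional solutions.
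\end{theorem}

The obstruction is the holonomy of the first system in (\ref{lin}). For theta-functional solutions it is abelian, while for the field of a massive ring it is not.

\subsection{Holonomy of theta-functional solutions}

\begin{lemma}\label{L3}
For a solution from Theorem \ref{T1} with $f\not\equiv0$, the first system in (\ref{lin}) has a solution $X$ which is meromorphic in $(\xi,\xb)$, equals $I$ at $\l=\infty$, and has the constant monodromy $m(\ell)$ in $\l$.
\end{lemma}
\Pf We work where $f\neq0$, so that $\alpha\beta\ne0$. Let $W$ be defined like $V$, except that its elements are holomorphic at $P$ and need not vanish at the $\infty_j$. An element of $W$ which vanishes at all $\infty_j$ is a multiple of $\phi$ with no pole at $P$, so it is zero. The function
\[
\frac{\Th\big(\int_{\infty_k}^a+\frac12\int_Q^P\big)\,E(a,P)}{E(a,\infty_k)\sqrt{E(a,P)E(a,Q)\,d\l(a)}}
\]
lies in $W$ and vanishes at $\infty_j$ exactly when $j\ne k$. After normalization, these $N$ functions are the columns of a matrix $X$ with $X(\infty)=I$. Comparison at infinity gives
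\be
Xu=(\l-\xi)\,\ph .
\label{Xu}
\ee
By (\ref{real}), $X^\sharp X$ is single-valued. Its singularities are weaker than simple poles, so $X^\sharp X=I$.

The columns of $X_\xi$ lie in $V=\C\phi$. By (\ref{Xu}) and $X^\sharp X=I$, we get
\[
X_\xi=-\frac{XU}{2(\l-\xi)},\qquad X_\xb=\frac{XU^*}{2(\l-\xb)},\qquad U^*=vu^*,
\]
for some vector $v$ independent of $\l$. Since $\beta\ne0$, the expansion of $X$ at $\l=\xb$ has a non-zero term in $(\l-\xb)^{-1/2}$. Comparing leading terms in the second equation shows that $U^*$ has the eigenvalue $1$. So $u^*v=1$.

Put $z=u_\xb+U^*u/(2(\xi-\xb))$. Differentiating (\ref{Xu}) in $\xb$ gives
\[
\frac{Xz}{\l-\xi}=\ph_\xb+\frac{XU^*u}{2(\xi-\xb)(\l-\xb)} .
\]
The right side has no singularity over $\xi$ except a simple pole at $P$. The left side satisfies all the other conditions defining $V$. So this function lies in $\C\phi$, and $z\in\C u$. Together with $u^*v=1$, this determines $v$ and gives $U^*=\Pi-2(\xi-\xb)\Pi_\xb\Pi=(U^+)^*$.
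\End

\begin{proposition}\label{P8}
Let $[u]$ be a theta-functional solution with $f\ne0$ on an annulus $O\subset\{\rho>0\}$. For every $\l\in O$, the holonomy group of the first system in (\ref{lin}) on $O\setminus\{\l\}$ is abelian.
\end{proposition}
\Pf Holonomies along fixed loops are holomorphic in $\l$, and $O$ is connected. So it suffices to treat all $\l$ on some arc.

Choose a Jordan curve $\Gamma\subset O\setminus\Sigma$ generating $\pi_1(O)$, a generic point $\xi_0\in\Gamma$, and a small disc $B$ around $\xi_0$. Let $\ell$ be an arc from $\infty$ to $\xi_0$ which avoids $\Sigma$ and meets $\Gamma\cup\bar\Gamma$ only at its end. By analytic continuation in $O\setminus\Sigma$, formula (\ref{u}) represents $[u]$ near $\xi_0$. Let $X$ be the matrix of Lemma \ref{L3}, continued in $\l$ along $\ell$.

Continue $X$ in $\xi$ along $\Gamma$. The result $X'$ is the matrix of Lemma \ref{L3} for the covering and cycles transported along $\Gamma$. It solves the same linear system as $X$. So $X'=T(\l)X$, where $T$ is independent of $\xi$, holomorphic along $\ell\setminus\{\xi_0\}$, and equal to $I$ at infinity.

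On $B\times B$, the matrices $X$ and $X'$ have constant monodromies $M$ and $M'$ around the diagonal $\xi=\l$. Fix $\l\in\ell\cap B$ and let $\xi$ encircle it. The identity $X'=TX$ gives
\[
M'T(\l)=T(\l)M .
\]
This relation continues along $\ell$ to $\l=\infty$, where it reads $M'=M$. So $T(\l)$ commutes with $M$. These two matrices generate the holonomy group.
\End

\subsection{The field of a ring}

\noindent{\it Proof of Theorem \ref{T3}.} Choose a smooth Jordan curve $\Gamma\subset D$ enclosing a point $\zeta_1+i\rho_1\notin D$, and a thin annulus $O$ around $\Gamma$. The Newtonian potential
\[
\nu=\int_0^{2\pi}\big(\rho^2+\rho_1^2-2\rho\rho_1\cos\theta+(\zeta-\zeta_1)^2\big)^{-1/2}\,d\theta
\]
of the ring through this point satisfies $\Delta\nu=0$ on $D$.

Take $v$ with $v^*v\ne0$ and $v'\ne0$ with $v^*v'=0$. The matrix $A=v'v^*-vv'^*$ is non-zero, satisfies $A^*=-A$, and anticommutes with $J_v=2\Pi_v-1$. For $u=e^{\nu A}v$ we have $f=v^*v$ and $J^{-1}dJ=-2A\,d\nu$. So $u$ is a regular solution on $D$. In vacuum it can be taken to be the ring of Bach and Weyl \cite{BW}.

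From (\ref{lin0}) we find
\[
X^+=e^{wA}\,(\gamma^{-1}\Pi_v+1-\Pi_v)\,e^{-\nu A},\qquad dw=\gamma\,\nu_\xi\,d\xi+\gamma^{-1}\nu_\xb\,d\xb .
\]
Let $\l$ lie outside $\Gamma$ and $\bar\Gamma$. The holonomy along $\Gamma$ is $T=e^{b(\l)A}$, where
\[
b(\l)=\oint_\Gamma dw=\frac1\l\oint_\Gamma i\rho\,(\nu_\xi\,d\xi-\nu_\xb\,d\xb)+O(\l^{-2}).
\]
The last integral is a non-zero multiple of the flux of $\nabla\nu$ through the torus generated by $\Gamma$, which is non-zero by Gauss's theorem. So $b$ is not constant, and $T^2\neq I$ for some $\l\in O$ outside $\Gamma$.

When $\xi$ encircles this $\l$, the function $\gamma$ changes sign and $w$ becomes $w_0-w$ for a constant $w_0$. The holonomy is therefore $M=-e^{w_0A}J_v$. It satisfies $MTM^{-1}=T^{-1}\ne T$, so the holonomy group is not abelian.

Solutions close to $[u]$ on $O$ have $f\ne0$, and holonomies along fixed loops are continuous under $C^1$-convergence. By Proposition \ref{P8}, $[u]$ is not a limit of theta-functional solutions.
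\End

\section{Outlook}\label{out}

Theorems \ref{T2} and \ref{T3} together show that theta-functional solutions with constant characteristics are dense among the regular solutions on a domain of the half-plane $\rho>0$ if and only if the domain is simply connected.

Some questions remain open. Our convergence is locally uniform in $\rho>0$, and we have not controlled the approximants on the axis or at infinity. For $N\ge3$ we have excluded ergosurfaces from Theorem \ref{T2}. The proof applies to any solution for which Lemma \ref{L2} holds, but we do not know whether that lemma holds at all degenerate zeros of $f$. Finally, the solutions used for dust discs arise by condensation of branch points and contain Cauchy integrals. Theorem \ref{T3} does not apply to that larger class, and we do not know whether it is dense on multiply connected domains.

\end{document}
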